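\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Nm}{\mathbf{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}

\title{Heavenly elliptic curves, class numbers, and the range of finiteness}
\author{Claude}
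\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McLeman and Rasmussen proved that, for a fixed prime $\ell\ge7$, the elliptic curves over quadratic fields which are heavenly at $\ell$ have finitely many $j$-invariants. They conjectured that all these curves have complex multiplication when $\ell>19$. We prove this conjecture over every imaginary quadratic field, and over every real quadratic field whose class number is prime to $\ell$. Exactly nine $j$-invariants occur as the prime and the field vary. Over the remaining fields we show that a heavenly curve is a $\QQ$-curve, and we bound its height effectively. We also extend their finiteness theorem for fields of degree $d$ from the range $d<(\ell-1)/2$ to the range $d\le(\ell^2-1)/202$, and show that it fails for $d\ge(\ell^2-1)/12$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a prime and let $K\subseteq\Qbar$ be a number field, with class number $h_K$. An elliptic curve $E/K$ is \emph{heavenly} at $\ell$ when $K(E[\ell^\infty])$ is a pro-$\ell$ extension of $K(\mu_{\ell^\infty})$ which ramifies only above $\ell$. Rasmussen and Tamagawa \cite{RT08,RT17} studied such curves over a fixed field, motivated by a question of Ihara. McLeman and Rasmussen \cite{MR24} fixed the prime instead. Write $\Hbar_{K_0}(d,1,\ell)$ for the set of $\Qbar$-isomorphism classes of elliptic curves which are heavenly at $\ell$ over some extension of degree at most $d$ of a number field $K_0$. Their main theorem \cite[Thm.~3.1]{MR24} says that this set is finite if $\ell>2d+1$. In particular, $\Hbar_\QQ(2,1,\ell)$ is finite for $\ell\ge7$. The proof neither identifies the curves nor bounds their heights.

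\subsection{New results}

Our first result determines the curves over quadratic fields for all $\ell>19$ at once, subject to one condition on the class number.

\begin{theorem}[Corollary \ref{cor:list}]\label{intro:cm}
Let $\ell>19$ be prime, let $K$ be a quadratic field, and let $E/K$ be heavenly at $\ell$. Suppose that $K$ is imaginary or that $\ell\nmid h_K$. Then $E$ has complex multiplication by the order of discriminant $D$, where $(\ell,D)$ is one of
\begin{equation}\label{eq:list}
(23,-115),\quad(31,-403),\quad(47,-235),\quad(43,-43),\quad(67,-67),\quad(163,-163).
\end{equation}
\end{theorem}

The second result needs no class number condition. Together with the imaginary case of Theorem \ref{intro:cm}, it makes the finiteness of $\Hbar_\QQ(2,1,\ell)$ effective for $\ell>19$.

\begin{theorem}[Theorems \ref{thm:real} and \ref{thm:height}]\label{intro:real}
Let $\ell>19$ be prime, let $K$ be a real quadratic field, and let $E/K$ be heavenly at $\ell$. Then $E$ is $\ell$-isogenous over $\Qbar$ to its Galois conjugate. The logarithmic Weil height of $j(E)$ is at most $c\,\ell^6(\log\ell)^2$, where $c$ is an effective absolute constant.
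\end{theorem}

The third result finds, up to a constant factor, the range of degrees in which finiteness holds.

\begin{theorem}[Theorem \ref{thm:range}]\label{intro:range}
Let $K_0$ be a number field and $\ell\ge5$ a prime. The set $\Hbar_{K_0}(d,1,\ell)$ is finite if $d\le(\ell^2-1)/202$, and infinite if $d\ge(\ell^2-1)/12$.
\end{theorem}

The finite range is larger than that of \cite{MR24} once $\ell>100$. We also show that $\Hbar_\QQ(2,1,\ell)$ is infinite for $\ell=3$ and $\ell=5$, which answers \cite[Rmk.~3.5]{MR24}.

\subsection{Status of the conjectures}

Conjecture A of \cite{MR24} predicts that an elliptic curve over a quadratic field which is heavenly at some $\ell>19$ has complex multiplication. Bourdon \cite{Bou15} showed that $\ell\le163$ for such curves with complex multiplication. So Conjecture A implies Conjectures B and C of \cite{MR24}, which assert finiteness when the field and the prime $\ell\ge7$ both vary. O'Hara \cite{OH26} studies the analogous questions over cubic fields.

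Turcas \cite{Tur26} has deduced Serre's uniformity in every degree from the Bombieri--Lang conjecture. He also reports \cite[\S1.4]{Tur26} an announcement by Alp\"oge, without proofs, of that conjecture and of the bound $2^{2^{2^{20}}}d^4$ in Serre's question. These statements would give Conjectures B and C, and Conjecture A for very large $\ell$. They say nothing about the primes below the bound, and we do not use them.

Theorem \ref{intro:cm} proves Conjecture A in its whole range $\ell>19$, except when $K$ is real and $\ell\mid h_K$. We have not been able to remove this exception. Theorem \ref{intro:real} reduces it, for each $\ell$, to a finite computation.

\subsection{Outline}

In \S\ref{sec:arith} we collect local facts, and in \S\ref{sec:range} we prove Theorem \ref{intro:range}. In \S\ref{sec:imag} and \S\ref{sec:real} we use values of modular units to show that a heavenly curve gives a rational point on $X_0(\ell)$ if $K$ is imaginary, and on $X_0^+(\ell)$ if $K$ is real. In \S\ref{sec:noncm} we attach to a curve without complex multiplication an unramified extension of $K$ of degree $\ell$, which proves Theorem \ref{intro:cm}. Heights are bounded in \S\ref{sec:height}.

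\section{Arithmetic of heavenly elliptic curves}\label{sec:arith}

\subsection{General notions}

Let $G_K=\Gal(\Qbar/K)$, and let $\chi$ be the cyclotomic character modulo $\ell$. Complex multiplication is always understood over $\Qbar$. By \cite[Lemma 2.4]{MR24}, $E/K$ is heavenly at $\ell$ exactly when it has good reduction away from $\ell$ and $[K(E[\ell]):K(\mu_\ell)]$ is a power of $\ell$. The second condition holds if $E(K)$ contains a point of order $\ell$.

For a point $t=(x,y)$ on a Weierstrass model, put $\wp'(t)=2y+a_1x+a_3$. The Tate curve $\mathbb G_m/q^\ZZ$ has discriminant $\Delta(q)=q\prod_{m\ge1}(1-q^m)^{24}$. At its point with parameter $w$, the series of \cite[Ch.~V]{Sil94} give
\begin{equation}\label{eq:tate}
\wp'(w)=\sum_{m\in\ZZ}R(q^mw),\qquad R(w)=\frac{w(1+w)}{(1-w)^3}=-R(w^{-1}).
\end{equation}
For $b\in\ZZ$, let $\langle b\rangle$ be the distance from $b$ to $\ell\ZZ$.

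\subsection{Balanced curves}

Except in \S\ref{sec:range}, we assume from now on that \emph{$K$ is quadratic and $E/K$ is heavenly at a prime $\ell>19$}. Set $L=\QQ(\sqrt{-\ell})$ and $\varepsilon=\chi^{(\ell-1)/2}$. Given a place of $\Qbar$ above $\ell$, let $I\subseteq G_\QQ$ be its inertia group and $v$ its valuation, with $v(\ell)=1$.

\begin{proposition}[McLeman--Rasmussen]\label{prop:MR}
We have $\ell\equiv3\bmod4$, so $\varepsilon$ is the character of $L$. Moreover:
\begin{enumerate}
\item There is a $G_K$-stable subgroup $C\subset E$ of order $\ell$. The group $G_K$ acts on $C$ and $E[\ell]/C$ by characters $\lambda$ and $\lambda\varepsilon$, one of which is $\chi^{(\ell+1)/4}$.
\item At each place above $\ell$, the curve $E$ acquires good supersingular reduction over an extension $\mathcal K\supseteq K$ of the completion of $\QQ_\ell^{\mathrm{unr}}$, of degree $e\in\{4,8,12\}$. On $J:=G_{\mathcal K}\subseteq I$, both $\lambda$ and $\lambda\varepsilon$ equal $\psi^{e/2}$, where $\psi\colon J\to\FF_\ell^\times$ is the fundamental character.
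\end{enumerate}
\end{proposition}

\begin{proof}
The assertion about $\psi^{e/2}$ says that $E$ is balanced, which is \cite[Prop.~5.4]{MR24}. The congruence on $\ell$ and the values of $e$ are in \cite[Prop.~6.9]{MR24} and its proof, and (a) is \cite[Lemma 6.10]{MR24}. Ordinary or multiplicative reduction would give the characters $1$ and $\psi^e$, so the reduction is supersingular.
\end{proof}

Let $\pp\nmid\ell$ be a prime of $K$ and $a_\pp$ the trace of Frobenius. By (a),
\begin{equation}\label{eq:traces}
a_\pp\equiv0\bmod\ell\ \text{ if }\varepsilon(\pp)=-1,\qquad a_\pp^2\equiv4\Nm\pp\bmod\ell\ \text{ if }\varepsilon(\pp)=1.
\end{equation}
The next argument goes back to Mazur \cite{Maz78} and Momose \cite{Mom95}.

\begin{lemma}\label{lem:small}
If $\pp$ lies above a prime $p<\ell/4$, then $E$ is supersingular at $\pp$, and the square of Frobenius at $\pp$ acts on $V_\ell E$ as a scalar.
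\end{lemma}

\begin{proof}
If $\Nm\pp=p$, then $0<4p-a_\pp^2<\ell$, so \eqref{eq:traces} forces $a_\pp=0$. If $\Nm\pp=p^2$, then $a_\pp\equiv\pm2p$ and $|a_\pp|\le2p$, so $a_\pp=\pm2p$. Frobenius acts semisimply, and both claims follow.
\end{proof}

\subsection{Ramification at $\ell$}

Fix a place above $\ell$ and a model $y^2=x^3+a_4x+a_6$ of $E$ with good reduction over $\mathcal K$. All of $E[\ell]$ lies in the formal group, which has parameter $z=-x/y$.

\begin{lemma}\label{lem:val}
Each nonzero $t\in C$ satisfies $v(z(t))=\frac1{2(\ell-1)}$. Moreover, $C$ is the only $J$-stable subgroup of order $\ell$.
\end{lemma}

\begin{proof}
The numbers $v(z(t))$, for nonzero $t\in E[\ell]$, are positive and have sum $1$. Let $C'$ be a $J$-stable subgroup of order $\ell$. The product of the $z(t)$ over its nonzero points lies in $\mathcal K$, so it has valuation $m/e$ with $0<m<e$. Since $z(at)/z(t)$ reduces to $a$, each factor has valuation $m/(e(\ell-1))$, and $J$ acts on $C'$ by $\psi^m$. Thus $m\equiv e/2\bmod(\ell-1)$, and so $m=e/2$. Two such subgroups would exhaust the total valuation $1$, leaving none for the other points.
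\end{proof}

\begin{lemma}\label{lem:flat}
Let $N$ be a quadratic field unramified at $\ell$, and let $\theta\colon G_N\to\FF_\ell$ be a continuous homomorphism. Let $W$ be a $J$-subquotient of some $E[\ell^r]^2$, killed by $\ell$. If $\theta$ vanishes on the elements of $J$ which act trivially on $W$, then $\theta(I)=0$.
\end{lemma}

\begin{proof}
By schematic closure, $W$ is the generic fiber of a finite flat group scheme over $\OO_{\mathcal K}$ killed by $\ell$. Fontaine's theorem \cite[Th\'eor\`eme A]{Fon85}, in the usual upper numbering, says that $J^u$ acts trivially on such a module for $u>e+\frac e{\ell-1}-1$. As $e<\ell-1$, we may take $u=e$. The field $\mathcal K$ is tamely ramified, so $J^e=I^1$, and hence $\theta(I^1)=0$. By the Hasse--Arf theorem, $\theta$ vanishes on wild inertia. Its image is an $\ell$-group, so it vanishes on $I$.
\end{proof}

\section{New finiteness results}\label{sec:range}

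\begin{theorem}\label{thm:range}
Let $K_0$ be a number field and $\ell\ge5$ a prime.
\begin{enumerate}
\item If $d\le(\ell^2-1)/202$, then $\Hbar_{K_0}(d,1,\ell)$ is finite.
\item If $d\ge(\ell^2-1)/12$, then $\Hbar_{K_0}(d,1,\ell)$ is infinite.
\end{enumerate}
\end{theorem}

Part (a) follows the proof in \cite{MR24}, with the count of cusps replaced by a gonality bound, as in \cite{Fre94}. Part (b) uses the function
\[
\phi(E,t)=\frac{\wp'(t)^2\,\wp'(2t)^2}{\Delta(E)}.
\]
It is independent of the Weierstrass model, and so defines a unit on $Y_1(\ell)/\QQ$.

\begin{lemma}\label{lem:phi}
The function $\phi$ has degree $(\ell^2-1)/12$, and every cusp is a zero or a pole. If $\phi(E,t)$ is a unit at a finite place not above $\ell$, then $j(E)$ is integral there.
\end{lemma}

\begin{proof}
Consider a Tate curve over a field with a valuation $\nu$ whose residue characteristic is not $\ell$. A point of order $\ell$ has parameter $\zeta q^{b/\ell}$ with $\zeta\in\mu_\ell$. By \eqref{eq:tate}, $\nu(\wp'(t))=\langle b\rangle\nu(q)/\ell$. This includes the case $b=0$, since $R(\zeta)$ is then a unit. Thus
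\[
\nu(\phi)=\bigl(2\langle b\rangle+2\langle2b\rangle-\ell\bigr)\,\nu(q)/\ell.
\]
The integer in parentheses is odd, hence nonzero. This proves the claims on cusps and on $j(E)$. The cusps with $b=0$ are poles. The others are indexed by $0<b<\ell/2$ and have uniformizer $q^{1/\ell}$. Counting zeros,
\[
\deg\phi=\sum_{\ell/6<b<\ell/4}(6b-\ell)+\sum_{\ell/4<b<\ell/2}(\ell-2b)=\frac{\ell^2-1}{12},
\]
as one checks by summing the two progressions in each class of $\ell$ modulo $12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
(a) The proof of \cite[Thm.~3.1]{MR24} embeds $\Hbar_{K_0}(d,1,\ell)$ in the set of points of $Y_1(\ell)$ which are integral away from $\ell$ and have degree at most $d$ over $K_0(\mu_\ell)$. If this set is infinite, Levin's theorem \cite[Thm.~1.3]{Lev16} gives a nonconstant map $X_1(\ell)\to\mathbb P^1$ of degree at most $d$. Abramovich \cite{Abr96} showed that a modular curve of index $m$ in $\mathrm{PSL}_2(\ZZ)$ has gonality at least $\lambda_1m/24$, where $\lambda_1$ is the bottom of the nonzero Laplace spectrum. Here $m=(\ell^2-1)/2$, and $\lambda_1\ge975/4096$ by Kim and Sarnak \cite[App.~2]{Kim03}. Hence $d\ge\frac{325}{65536}(\ell^2-1)>(\ell^2-1)/202$.

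(b) For each $k\in\ZZ$, choose a point of $X_1(\ell)$ at which $\phi=\ell^k$. By Lemma \ref{lem:phi}, it is a pair $(E,t)$ over a field of degree at most $(\ell^2-1)/12$, and $j(E)$ is integral away from $\ell$. A curve with a rational point of order $\ell\ge5$ has no additive reduction away from $\ell$. So $E$ has good reduction there, and is heavenly at $\ell$. It remains so over the compositum with $K_0$. These infinitely many points have infinitely many $j$-invariants.
\end{proof}

\begin{corollary}
The set $\Hbar_\QQ(2,1,\ell)$ is finite if and only if $\ell\ge7$.
\end{corollary}

\begin{proof}
The case $\ell\ge7$ is \cite[Cor.~3.4]{MR24}, the case $\ell=2$ is \cite[Prop.~5.4]{RT17}, and the case $\ell=5$ is Theorem \ref{thm:range}(b). For $\ell=3$ and $k\ge0$, let $a$ be a root of $a^2+3a+9=3^k(a-3)$. Then $a$ is an algebraic integer and $a-3$ divides $27$. The curve $y^2+axy+y=x^3$ has discriminant $a^3-27=3^k(a-3)^2$, and $(0,0)$ has order $3$. So it is heavenly at $3$. Its $j$-invariant is a nonconstant rational function of $a$, and $a$ takes infinitely many values.
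\end{proof}

\section{Imaginary quadratic fields}\label{sec:imag}

We resume the standing assumptions of \S\ref{sec:arith}, and write $P=(E,C)\in X_0(\ell)(K)$. The next proof uses the Weierstrass units of Kubert and Lang \cite{KL81}.

\begin{theorem}\label{thm:imag}
If $K$ is imaginary, then $\ell\in\{43,67,163\}$ and $E$ has complex multiplication by $\OO_L$.
\end{theorem}

\begin{proof}
Let $t$ generate $C$, so that $t$ is defined over $K(\mu_\ell)$. For $a\in\{2,4\}$, the ratio
\[
r_a=\frac{x(at)-x(t)}{x(3t)-x(t)}\in K(\mu_\ell)
\]
does not depend on the model. It is a unit away from $\ell$, because reduction is injective on $C$ there. At a place above $\ell$, the short model has expansions $x=z^{-2}(1+O(z^4))$ and $[a](z)=az(1+O(z^4))$ with integral coefficients. So Lemma \ref{lem:val} gives
\begin{equation}\label{eq:close}
v\Bigl(r_a-\frac{a^{-2}-1}{3^{-2}-1}\Bigr)\ge\frac2{\ell-1}.
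\end{equation}
The rational number here is prime to $\ell$, so $r_a$ is a unit.

The field $K(\mu_\ell)$ is abelian over $\QQ$. Hence all conjugates of the unit $\overline{r_a}/r_a$ have absolute value $1$, and it is a root of unity. Since \eqref{eq:close} holds at every place above $\ell$, it holds for $\overline{r_a}$ too. Thus $v(\overline{r_a}/r_a-1)\ge2/(\ell-1)$. But a root of unity $\xi\ne1$ has $v(\xi-1)\le1/(\ell-1)$. Therefore $r_2$ and $r_4$ are real.

Put $(E,t)$ in Tate normal form $y^2+(1-c)xy-by=x^3-bx^2$, with $t=(0,0)$. Then $x(2t)=b$, $x(3t)=c$ and $x(4t)=\frac bc(\frac bc-1)$. So $c=r_2(r_2-1)/r_4$ and $b=r_2c$ are real. Thus $P$ is fixed by complex conjugation, and $P\in X_0(\ell)(\QQ)$. By Mazur \cite{Maz78}, a noncuspidal rational point with $\ell>19$ either has $\ell=37$, or has $\ell\in\{43,67,163\}$ and complex multiplication by $\OO_L$. The first case is excluded because $\ell\equiv3\bmod4$.
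\end{proof}

\section{Real quadratic fields}\label{sec:real}

In this section $K$ is real, with nontrivial automorphism $\sigma$ and a fixed embedding in $\mathbb R$. Let $\pi\colon E\to E'=E/C$ be the quotient map, and let $w_\ell$ be the Fricke involution, so that $w_\ell P=(E',E[\ell]/C)$.

\begin{theorem}\label{thm:real}
We have $P^\sigma=w_\ell P$. In particular, $P$ maps to a rational point of $X_0^+(\ell)$.
\end{theorem}

We compare the two points using the modular unit familiar from Runge's method \cite{BP11}. For a nonzero invariant differential $\omega'$ on $E'$, put
\[
u(P)=\ell^{-6}\,\Delta(E',\omega')/\Delta(E,\pi^*\omega')\in K^\times.
\]
Then $u(w_\ell P)=u(P)^{-1}$. At the point $(\CC^\times/q^\ZZ,\mu_\ell)$, the value of $u$ is $U(q)=\ell^6\Delta(q^\ell)/\Delta(q)$.

\begin{lemma}\label{lem:sign}
The number $u(P)$ is a unit, and the discriminant $\Delta$ of any model of $E/K$ has positive norm.
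\end{lemma}

\begin{proof}
At a finite place of $\Qbar$, take differentials $\omega,\omega'$ on models with good reduction, and write $\pi^*\omega'=a\omega$. Then $u(P)$ is $a^{12}\ell^{-6}$ times a local unit. Away from $\ell$, the number $a$ is a unit. Above $\ell$, it is a unit times $\prod_{0\ne t\in C}z(t)$, so $v(a)=\frac12$ by Lemma \ref{lem:val}. Thus $u(P)$ is a unit.

By a lemma of Coates (see \cite{DD15}), $\Delta(E)^\ell/\Delta(E')$ is a twelfth power in $K$ whenever $\pi$ is a $K$-isogeny of prime degree $\ell>3$. So $\ell^{-6}\Delta^{\ell-1}$ is a unit times a twelfth power. As $\ell-1\equiv2\bmod4$, all valuations of $\ell\Delta$ are even. Hence $\Nm\Delta$ is a rational square up to sign.

To find the sign, take a minimal model at a prime $\pp\mid2$. By Lemma \ref{lem:small} the reduction is supersingular, so $a_1\in\pp$ and $a_3$ is a unit. Then $b_2\in\pp^2$, $b_4\in\pp$ and $b_6\equiv a_3^2\bmod4$. Since $\pp^2\subseteq2\OO_{K_\pp}$, the minimal discriminant satisfies
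\[
-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6\equiv a_3^4\bmod2\pp.
\]
Local norms of elements of $1+2\pp$ lie in $1+4\ZZ_2$. So $\Nm\Delta$ lies in the group $(1+4\ZZ_2)\QQ_2^{\times2}$, which does not contain $-1$.
\end{proof}

\begin{lemma}\label{lem:mono}
On each of the intervals $(0,1)$ and $(-1,0)$, the function $U(q)$ is positive and strictly increasing in $|q|$.
\end{lemma}

\begin{proof}
Positivity follows from the product for $\Delta(q)$. We have $qU'/U=\ell E_2(q^\ell)-E_2(q)$, where $E_2(q)=1-24\sum_{m\ge1}q^m/(1-q^m)^2$. The power series $qU'/U$ has positive coefficients, which settles the case $q>0$.

For $q=-e^{-\pi y}$, put $f(y)=\pi yE_2(-e^{-\pi y})-6$. We must show that $f(\ell y)>f(y)$. The points $(1+iy)/2$ and $(1+i/y)/2$ are equivalent under $\mathrm{SL}_2(\ZZ)$, so $y^6|\Delta(-e^{-\pi y})|$ is invariant under $y\mapsto1/y$. Taking logarithmic derivatives gives $f(1/y)=-f(y)$. For $y\ge1$, the sum defining $E_2$ is alternating with decreasing terms, and so
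\[
0\le f(y)-(\pi y-6)\le24\pi ye^{-\pi y}<4.
\]
If $y\ge1$, this gives $f(\ell y)-f(y)>\pi(\ell-1)-4>0$. The case $y\le1/\ell$ follows by symmetry. In between, $f(\ell y)-f(y)=f(\ell y)+f(1/y)\ge2\pi\sqrt\ell-12>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
An elliptic curve over $\mathbb R$ is isomorphic to $\CC^\times/q^\ZZ$, compatibly with complex conjugation, for a real $q$ with $0<|q|<1$ \cite[Thm.~V.2.3]{Sil94}. The sign of $q$ is that of the discriminant. Given a stable subgroup of order $\ell$, a quadratic twist makes conjugation act on it by $-1$, and does not change this sign. The subgroup is then $\mu_\ell$.

So $P^\sigma$ and $w_\ell P$ have the form $(\CC^\times/q_i^\ZZ,\mu_\ell)$ for $i=1,2$. In particular the values of $u$ at these points are positive. Hence the unit $u(P)$ has norm $1$, which says that $U(q_1)=U(q_2)$. Both $\Delta(E^\sigma)$ and $\Delta(E')$ have the sign of $\Delta(E)$, the first by Lemma \ref{lem:sign} and the second because $u(P)>0$. Thus $q_1q_2>0$, and Lemma \ref{lem:mono} gives $q_1=q_2$.
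\end{proof}

\begin{remark}\label{rmk:plus}
Theorems \ref{thm:imag} and \ref{thm:real} prove Conjecture A, with no class number condition, whenever all noncuspidal rational points of $X_0^+(\ell)$ have complex multiplication. This is known for $\ell=67$ \cite[Thm.~6.3]{BBB21}, and for $\ell=163$, $199$, $211$, $223$, $227$, $251$, $263$, $271$, $359$ \cite{AAB23}, among other primes.
\end{remark}

\section{Heavenly curves without complex multiplication}\label{sec:noncm}

\begin{theorem}\label{thm:class}
Suppose $E$ does not have complex multiplication. Then $K$ is real, $\ell$ is unramified in $K$, and $\ell\mid h_K$.
\end{theorem}

We will measure how far the $\ell$-adic representation is from being abelian. The first deviation is a character of order $\ell$, which will turn out to be an unramified character of $K$. Extracting an unramified extension from a lattice in a Galois representation is an idea of Ribet \cite{Rib76}.

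Assume until the end of the proof that $E$ has no complex multiplication. By Theorems \ref{thm:imag} and \ref{thm:real}, $K$ is real and $P^\sigma=w_\ell P$. Let $M=KL$, and let $L'$ be the third quadratic subfield of $M$. For $N\in\{K,L,L'\}$, let $\tau_N$ generate $\Gal(M/N)$. Since $\ell$ is odd, a homomorphism $G_M\to\FF_\ell$ fixed by $\tau_N$ extends uniquely to $G_N$. If it is unramified away from $\ell$, so is the extension.

\subsection{The $\ell$-adic representation}

Let $\rho$ be the representation of $G_K$ on $V=V_\ell E$. Define a decreasing chain of lattices in $V$ by
\[
\Lambda_0=T_\ell E,\qquad\Lambda_{-1}/\Lambda_0=C,\qquad\Lambda_{i+2}=\ell\Lambda_i.
\]
Let $\mathfrak A\subset\End V$ be the ring preserving every $\Lambda_i$. It contains $\rho(G_K)$.

As for any $\QQ$-curve \cite{ES01}, the projectivization of $\rho$ extends to a homomorphism $\tilde\rho\colon G_\QQ\to\PGL(V)$. It sends $g$ to the class of $\mu_g\circ g$, where $\mu_g\colon{}^gE\to E$ is any quasi-isogeny. For $g\notin G_K$, we may take $\mu_g$ to be an isomorphism $P^\sigma\to w_\ell P$ followed by $\pi^{-1}$. Then $\mu_g\circ g$ sends each $\Lambda_i$ to $\Lambda_{i-1}$.

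\begin{lemma}\label{lem:order}
There are $s,\varpi\in\mathfrak A$, whose classes are the images under $\tilde\rho$ of lifts of $\tau_K$ and $\tau_{L'}$ respectively, such that
\[
s^2=1,\qquad\varpi^2\in\ell\ZZ_\ell^\times,\qquad s\varpi=-\varpi s,\qquad\varpi\Lambda_i=\Lambda_{i+1}.
\]
With $\OO=\ZZ_\ell[\varpi]$, we have $\mathfrak A=\OO\oplus\OO s$.
\end{lemma}

\begin{proof}
An element $g\in G_M$ acts by the same scalar $\lambda(g)$ on every $\Lambda_i/\Lambda_{i+1}$, so $\tilde\rho(G_M)$ is pro-$\ell$. Elements of $G_K\smallsetminus G_M$ act on consecutive quotients by opposite scalars, and elements outside $G_K$ shift the chain by an odd number of steps. Hence $\tilde\rho(G_\QQ)/\tilde\rho(G_M)\cong\Gal(M/\QQ)$. By the Schur--Zassenhaus theorem, this quotient lifts to a subgroup of $\tilde\rho(G_\QQ)$.

Let $s$ and $\varpi$ represent the lifts of $\tau_K$ and $\tau_{L'}$, scaled so that $s\in\rho(G_K)$ and $\varpi\Lambda_i=\Lambda_{i+1}$. Their squares are scalars, so $\varpi^2\in\ell\ZZ_\ell^\times$. The scalar $s^2$ is a nonzero square modulo $\ell$, so we may rescale to get $s^2=1$. The commutator of $s$ and $\varpi$ is a scalar of determinant $1$. It equals $-1$, because $s$ has opposite signs on consecutive quotients. Finally, $1$ and $s$ form a basis of $\mathfrak A/\varpi\mathfrak A\cong\FF_\ell^2$, and hence an $\OO$-basis of $\mathfrak A$.
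\end{proof}

For $g\in G_M$, write
\[
\rho(g)=\alpha(g)+\beta(g)s,\qquad\alpha(g),\beta(g)\in\OO.
\]
Modulo $\varpi$, we have $\alpha(g)\equiv\lambda(g)$ and $\beta(g)\equiv0$. By Serre's open image theorem \cite{Ser72}, $\rho(G_M)$ is not abelian, so $\beta\ne0$. Let $\varpi^k\OO$ be the ideal generated by the values of $\beta$. Then $k\ge1$, and we put
\[
\theta(g)=\varpi^{-k}\beta(g)/\alpha(g)\bmod\varpi\ \in\FF_\ell.
\]

\begin{lemma}\label{lem:theta}
The map $\theta\colon G_M\to\FF_\ell$ is a nonzero homomorphism, unramified away from $\ell$. Moreover:
\begin{enumerate}
\item $\tau_K$, $\tau_L$, $\tau_{L'}$ multiply $\theta$ by $(-1)^k$, $(-1)^{k+1}$, $-1$ respectively.
\item $\theta(g)=0$ if $\rho(g)^2$ is a scalar.
\item $\theta$ factors through the action of $G_M$ on a subquotient of some $E[\ell^r]^2$ which is killed by $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\mathfrak R=\OO\oplus\varpi^k\OO s$ contains $\rho(G_M)$, and $\varpi\mathfrak R$ is a two-sided ideal. The quotient is $\FF_\ell[\delta]/(\delta^2)$, where $\delta$ is the class of $\varpi^ks$. The image of $\rho(g)$ in it is $\lambda(g)(1+\theta(g)\delta)$. So $\theta$ is a homomorphism. It is nonzero by the choice of $k$, and unramified wherever $\rho$ is. Under left multiplication, $\mathfrak R$ is a $G_M$-stable lattice in $\End V\cong V^2$. Thus $\mathfrak R/\varpi\mathfrak R$ is a subquotient as in (c).

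If $\rho(g)^2$ is a scalar, then $2\theta(g)=\theta(g^2)=0$, which gives (b). The ratio $\beta(g)/\alpha(g)$ depends only on $\tilde\rho(g)$. So we may compute the actions of $\tau_K$ and $\tau_{L'}$ by conjugating with $s$ and $\varpi$. Conjugation by $s$ applies $\varpi\mapsto-\varpi$ to $\alpha$ and $\beta$. Conjugation by $\varpi$ sends $(\alpha,\beta)$ to $(\alpha,-\beta)$. Since $\tau_L=\tau_K\tau_{L'}$, this proves (a).
\end{proof}

\subsection{The parity of $k$}

\begin{proposition}\label{prop:even}
The integer $k$ is even.
\end{proposition}

\begin{proof}
Suppose $k$ is odd. Then $\theta$ extends to $G_L$, and complex conjugation multiplies it by $-1$. As $h_L<\ell$, it is ramified at $\mathfrak l=(\sqrt{-\ell})$. Under local class field theory and the logarithm, it gives a nonzero homomorphism on
\[
1+\mathfrak l\OO_{L,\mathfrak l}\cong\ZZ_\ell\sqrt{-\ell}\oplus\ell\ZZ_\ell,
\]
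which vanishes on the second summand. So it is nonzero on $1+\sqrt{-\ell}/a$ for every integer $a$ prime to $\ell$. By global reciprocity,
\begin{equation}\label{eq:artin}
\theta\text{ is nonzero on the Artin symbol of }\Bigl(\frac{a+\sqrt{-\ell}}2\Bigr)\qquad(a\text{ odd},\ \ell\nmid a).
\end{equation}
On the other hand, Lemmas \ref{lem:small} and \ref{lem:theta}(b) show that $\theta$ kills Frobenius at every prime of $M$ above a prime $p<\ell/4$. The same then holds for the primes of $L$ above $p$.

Suppose $h_L>1$. As in Rabinowitsch's criterion, choose a nonprincipal reduced form $mX^2+aXY+m'Y^2$ of discriminant $-\ell$. Then $m,m'\ge2$ and $|a|\le\sqrt{\ell/3}$. The ideal in \eqref{eq:artin} has norm $mm'\le\ell/3$, so its prime factors lie above primes $p\le\ell/6$. This is a contradiction. Thus $h_L=1$, and $\ell\in\{43,67,163\}$ by the theorem of Heegner, Baker and Stark. Remark \ref{rmk:plus} excludes $67$ and $163$.

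Let $\ell=43$, and let $\pp$ be a prime of $K$ above $11$. By \eqref{eq:artin} with $a=1$, Frobenius at $\pp$ is not a scalar, so $a_\pp^2\ne4\Nm\pp$. Now \eqref{eq:traces} and the Hasse bound leave only $(\Nm\pp,a_\pp)=(11,\pm1)$ or $(121,\pm21)$. In both cases $a_\pp^2-4\Nm\pp=-43$. So the reduction of $E$ is ordinary, and its Frobenius generates $\OO_L$. The reduction of $C$ is stable under Frobenius, so it is the kernel of $\sqrt{-43}$. By Deuring's lifting theorem, $P$ is congruent modulo $\pp$ to the point $P_0\in X_0(43)(\QQ)$ with complex multiplication by $\OO_L$.

We now use the following data from \cite[curve 43.a1]{LMFDB}. The curve $X_0^+(43)$, with its cusp as origin, is $y^2+y=x^3+x^2$. Its Manin constant is $1$, and its integral points have $x\in\{-1,0,1,2,21\}$. As a function on $X_0(43)$, the coordinate $x$ is regular away from the cusps, invariant under $w_{43}$, and has $q$-expansion in $\ZZ((q))$. It is therefore integral over $\ZZ[j]$. Since $E$ has potentially good reduction everywhere, both $P$ and $P_0$ map to integral points.

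The point $P_0$ has parameter $q=-e^{-\pi/\sqrt{43}}$. Let $\sum c_mq^m=q-2q^2-2q^3+2q^4-4q^5+\cdots$ be the newform of this curve. Then $z=\sum c_mq^m/m=-0.6575\ldots$, and
\[
x(P_0)=z^{-2}-\tfrac13+\tfrac1{15}z^2-\tfrac5{108}z^4+\cdots
\]
is the integer $2$. The only integral points with $x\equiv2\bmod11$ are $(2,3)$ and $(2,-4)$, and they are distinct modulo $11$. So $P$ and $P_0$ have the same image. Then $E$ has complex multiplication, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
We first show that $\ell$ is unramified in $K$. Since $k\ge2$, an element $g\in G_M$ acts on $E[\ell]$ as $\alpha(g)\equiv\lambda(g)(1+\theta'(g)\varpi)\bmod\ell$, where $\theta'\colon G_M\to\FF_\ell$ is a homomorphism. It depends only on $\tilde\rho(g)$. Conjugation by $\varpi$ fixes $\alpha$, so $\theta'$ extends to $G_{L'}$. If $\ell$ ramifies in $K$, then it is unramified in $L'$. We have $J\subseteq G_M$ by Proposition \ref{prop:MR}(b), and Lemma \ref{lem:flat} with $W=E[\ell]$ gives $\theta'(J)=0$. So $J$ acts on $E[\ell]$ by scalars, contrary to Lemma \ref{lem:val}.

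Since $k$ is even, $\theta$ extends to a nonzero homomorphism $G_K\to\FF_\ell$, unramified away from $\ell$. By Lemmas \ref{lem:flat} and \ref{lem:theta}(c), it is also unramified at every place above $\ell$. Hence $\ell\mid h_K$.
\end{proof}

\begin{corollary}\label{cor:list}
If $K$ is imaginary or $\ell\nmid h_K$, then $E$ has complex multiplication by an order of discriminant $D$, with $(\ell,D)$ in the list \eqref{eq:list}. Consequently $\ell\le163$ if $K$ is imaginary, and $\ell\le\max(163,h_K)$ if $K$ is real.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:class}, $E$ has complex multiplication. If $j(E)\notin\QQ$, the classification \cite[Thm.~7.3]{MR24} gives the first three pairs. If $j(E)\in\QQ$, the order has class number one. Were $\ell\nmid D$, the image of $G_K$ on $E[\ell]$ would normalize a Cartan subgroup. Its order would be prime to $\ell$, so $C$ would have a stable complement, contrary to Lemma \ref{lem:val}. Thus $\ell\mid D$, which leaves the last three pairs.
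\end{proof}

All six pairs occur \cite{MR24,RT08}, and they account for nine $j$-invariants.

\section{Bounds on heights}\label{sec:height}

We apply Baker's method to modular units, as Bajolet and Sha \cite{BS14} do for non-split Cartan curves. Taking norms to the real cyclotomic field removes the dependence on $K$. All constants in this section are absolute and effective, and $h$ is the logarithmic Weil height.

\begin{theorem}\label{thm:height}
If $K$ is real, then $h(j(E))\ll\ell^6(\log\ell)^2$.
\end{theorem}

\begin{proof}
Choose the real embedding of $K$ so that $u(P)\le1$. By \S\ref{sec:real}, there is a real $q$ with
\[
P=(\CC^\times/q^\ZZ,\mu_\ell),\qquad P^\sigma=(\CC^\times/q^{\ell\ZZ},q^\ZZ/q^{\ell\ZZ}).
\]
Put $T=-\log|q|$. The function $U$ equals $1$ at $e^{-2\pi/\sqrt\ell}$ and at $-e^{-\pi/\sqrt\ell}$, so $T\ge\pi/\sqrt\ell$ by Lemma \ref{lem:mono}. Since $j(E)$ is an algebraic integer with conjugates $j(q)$ and $j(q^\ell)$, we get $h(j(E))\ll\ell T+1/T\ll\ell T$. It remains to show that $T\ll\ell^5(\log\ell)^2$. We may assume that $T/\ell$ exceeds a large constant.

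\emph{Construction of units.} Let $F=\QQ(\mu_\ell)^+$, of odd degree $n=(\ell-1)/2$. Extend $\sigma$ to $K(\mu_\ell)$ so that it fixes $\mu_\ell$. Choose the generator $t$ of $C$ for which $t^\sigma$ has parameter $q$, and let $\zeta\in\mu_\ell$ be the parameter of $t$. For $2\le a\le n$, put
\[
y_a=\frac{\wp'(at)^2}{\wp'(t)^2},\qquad\eta_a=y_a\,y_a^\sigma\,\frac{R(\zeta)^2}{R(\zeta^a)^2}.
\]
On a model with good reduction, $\wp'(at)$ is a unit away from $\ell$, and has valuation $-3v(z(t))$ above $\ell$. So $y_a$ is a unit. It lies in $KF$, because $\lambda$ is a power of $\chi$. The last factor of $\eta_a$ is a real cyclotomic unit. Thus $\eta_a\in\OO_F^\times$.

Since $n$ is odd and $\lambda^2=\varepsilon\chi$, each $b$ prime to $\ell$ is $\pm\lambda(g_b)$ for some $g_b\in G_K$. Using \eqref{eq:tate} and $\ell^{-1}\ll|R(\zeta^a)|\ll\ell^3$, we find
\begin{align}
\log|\eta_a|&=-2(a-1)T+O(\ell e^{-T}),\label{eq:fine}\\
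\log|g_b\eta_a|&=-2(\langle ab\rangle-\langle b\rangle)T+O(\log\ell).\label{eq:coarse}
\end{align}

\emph{Independence.} Suppose $\prod_{a\ge2}\eta_a^{m_a}=\pm1$. Put $m_1=-\sum_{a\ge2}m_a$ and $\mathbf m=(m_1,\dots,m_n)$. By \eqref{eq:coarse}, the vector $(\sum_am_a\langle ab\rangle)_{1\le b\le n}$ has Euclidean norm $O(T^{-1}\ell\log\ell\,\|\mathbf m\|)$. For a nontrivial even character $\kappa$ modulo $\ell$, the Fourier series of $\langle a\rangle$ and the size of Gauss sums give
\[
\Bigl|\sum_{a=1}^n\langle a\rangle\kappa(a)\Bigr|=\frac{\ell^{3/2}}{\pi^2}\Bigl|\sum_{r\ge1\text{ odd}}\frac{\kappa(r)}{r^2}\Bigr|\ge\frac{\ell^{3/2}}{\pi^2}\Bigl(2-\frac{\pi^2}8\Bigr).
\]
These numbers are the singular values of the matrix $(\langle ab\rangle)$ on vectors with sum zero. Hence $\mathbf m=0$. So $-1$ and the $n-1$ units $\eta_a$ generate a subgroup of finite index $Q$ in $\OO_F^\times$.

\emph{A linear form in two logarithms.} For $i=1,2$, let $\xi_i=\sin\frac{(i+1)\pi}\ell/\sin\frac\pi\ell$. These are multiplicatively independent units of $F$ \cite[Thm.~8.2]{Was97}. They lie in $(\frac32,3)$ and have height at most $\log3$. Write $\xi_i^Q=\pm\prod_a\eta_a^{b_{ia}}$. By Cramer's rule, $Q$ and the $|b_{ia}|$ are quotients by the regulator of $F$ of determinants of size $n-1$ with entries $O(\ell T)$. The regulator exceeds $1/5$ by \cite{Fri89}. So all these integers are at most $B=(\ell T)^{c_1\ell}$, for a constant $c_1$. Now \eqref{eq:fine} gives integers $k_i$ with $|k_i|\le\ell^2B$ and
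\[
Q\log\xi_i=k_iT+O(\ell^2Be^{-T}).
\]
If $k_1=0$, then $e^T\ll\ell^2B$. Otherwise $\Omega=k_2\log\xi_1-k_1\log\xi_2$ is nonzero, and $|\Omega|\ll\ell^4B^2e^{-T}$. For two bounded logarithms of numbers of bounded height in a field of degree $n$, the theorem of Baker and W\"ustholz \cite{BW93} gives $-\log|\Omega|\ll n^4(\log n)\log(\ell^2B)$. In both cases $T\ll\ell^5(\log\ell)\log(\ell T)$, and so $T\ll\ell^5(\log\ell)^2$.
\end{proof}

\end{document}
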